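\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Mu}{\widetilde{M}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Sharp variation inequalities for fractional maximal operators]{Sharp variation inequalities for fractional maximal operators in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<\beta<1$, let $q=1/(1-\beta)$, and let $\mathcal M_\beta$ be a fractional maximal operator of order $\beta$. We compute the least constant ${\bf C}$ in
$$\var_q \mathcal M_\beta f\le {\bf C}\,\var f$$
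in three situations: (i) the uncentered operator on $\R$, for every $\beta$; (ii)~the uncentered operator on $\Z$, for every $\beta$; (iii) the centered operator on $\R$, for all $\beta$ close enough to $1$. The constant is $2^{-\beta}(1-\beta)^{2-\beta}$ in (i) and (ii), which solves a problem left open by Carneiro and Madrid, and it is $(1-\beta)^{2-\beta}$ in (iii). On $\R$ the extremizers are the multiples of indicators of intervals, and on $\Z$ there are none.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical overview and background}
The question of how a maximal operator acts on derivatives goes back to Kinnunen \cite{Ki}, who showed that the Hardy--Littlewood operator preserves $W^{1,p}(\R^d)$ for $p>1$. In dimension one the endpoint $p=1$ is also understood, and there one can look for best constants. After the first endpoint estimate of Tanaka \cite{Ta}, Aldaz and P\'erez L\'azaro \cite{AP} proved that the uncentered operator does not increase the variation on $\R$, and Bober, Carneiro, Hughes and Pierce \cite{BCHP} proved the same on $\Z$. Liao, Madrid and Palsson \cite{LMP} recently found the best constant for the $L^p(\R)$ norm of its derivative. For the centered operator Kurka \cite{Ku} obtained a variation bound with a large constant. The constant $1$ is known for indicator functions \cite{BW,CW}, and it is conjectured in general.

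Sharp results are also available on finite graphs. Gonz\'alez-Riquelme and Madrid \cite{GM} computed optimal $p$-variation constants on complete graphs and on stars. For $p\le1$ their main tool is Karamata's inequality for the concave function $t\mapsto t^p$, with which they show that nothing does better than a single Dirac delta. This line of work was continued in \cite{GKM} and, for fractional operators on finite graphs, in \cite{LLW,LZ}.

Our subject is the fractional operators on the line and on the integers. For $0<\beta<1$ and $f:\R\to\R$ they are
\begin{equation*}
\Mu_\beta f(x):=\sup_{I\ni x}\frac{1}{|I|^{1-\beta}}\int_I|f|
\qquad\text{and}\qquad
M_\beta f(x):=\sup_{I\text{ centered at }x}\frac{1}{|I|^{1-\beta}}\int_I|f|,
\end{equation*}
where $I$ runs over compact intervals of positive length. For $f:\Z\to\R$ we define $\Mu_\beta f$ by the same formula, with finite intervals of integers and the counting measure. From now on
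$$\theta:=1-\beta\qquad\text{and}\qquad q:=\frac1\theta .$$
On $\R$ we write $\var f$ for the total mass of the distributional derivative of $f$, which never exceeds the pointwise variation. For $g$ locally absolutely continuous we put $\var_q g:=\|g'\|_{L^q(\R)}$. On $\Z$ we put
$$\var f:=\sum_{n\in\Z}|f(n+1)-f(n)|\qquad\text{and}\qquad \var_q g:=\Big(\sum_{n\in\Z}|g(n+1)-g(n)|^q\Big)^{1/q}.$$
The exponent $q$ is the one for which $\var_q\Mu_\beta f$ and $\var f$ scale in the same way.

The regularity of fractional maximal functions was first studied by Kinnunen and Saksman \cite{KS}. The endpoint theory was started by Carneiro and Madrid \cite{CM}, who proved that, whenever $\var f<\infty$ and $\Mu_\beta f\not\equiv\infty$,
\begin{equation}\label{CMbounds}
\var_q\Mu_\beta f\le 8^{1/q}\var f\quad\text{on }\R,\qquad\qquad \var_q\Mu_\beta f\le 4^{1/q}\var f\quad\text{on }\Z .
\end{equation}
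Endpoint bounds were later obtained by Luiro and Madrid \cite{LM} for radial functions, by Beltran and Madrid \cite{BM} for the centered operator on $\R$ and on radial functions, and by Weigt \cite{We} for both operators in every dimension. These works do not identify the best constants.

\subsection{Problems and results for the uncentered operator}
For $X=\R$ or $X=\Z$ we define
$$\widetilde{\bf C}_{X,\beta}:=\sup\Big\{\frac{\var_q\Mu_\beta f}{\var f}\ ;\ f:X\to\R,\ 0<\var f<\infty,\ \Mu_\beta f\not\equiv\infty\Big\}.$$
An \emph{extremizer} is a function at which this supremum is attained. The following problem was left open in \cite{CM}.

\smallskip
\emph{Problem A (for the line): Find $\widetilde{\bf C}_{\R,\beta}$ for $0<\beta<1$.}
\smallskip

Our first theorem solves it, through a stronger inequality, and describes the extremizers.

\begin{theorem}[The line]\label{theo line}
Let $0<\beta<1$. The following hold.
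\begin{itemize}
\item[(i)] If $\var f<\infty$ and $\Mu_\beta f\not\equiv\infty$, then
\begin{equation}\label{strong}
(\var_q\Mu_\beta f)^q\le(1-\beta)^{q+1}\var(|f|^q).
\end{equation}
\item[(ii)] $\widetilde{\bf C}_{\R,\beta}=2^{-\beta}(1-\beta)^{2-\beta}$.
\item[(iii)] The extremizers are exactly the functions that agree almost everywhere with $c\chi_I$, where $c\ne0$ and $I$ is a bounded interval of positive length.
\end{itemize}
\end{theorem}

As $\beta\to0$ the constant tends to $1$, the constant of \cite{AP}. For $\beta=\frac12$ it equals $\frac14$, whereas \eqref{CMbounds} gives $\sqrt8$. The second inequality in \eqref{CMbounds} raises the same question.

\smallskip
\emph{Problem B (for the integers): Find $\widetilde{\bf C}_{\Z,\beta}$ for $0<\beta<1$.}
\smallskip

The answer is the same number. In contrast with \cite{BCHP} and with the results of \cite{GM} on complete graphs, a Dirac delta does not attain it.

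\begin{theorem}[The integers]\label{theo integers}
Let $0<\beta<1$. Inequality \eqref{strong} holds on $\Z$, and it is strict unless $f=0$. Moreover,
$$\widetilde{\bf C}_{\Z,\beta}=2^{-\beta}(1-\beta)^{2-\beta},$$
and there are no extremizers.
\end{theorem}

Both theorems rest on the two-point case of Karamata's inequality for a concave power, an inequality also used in \cite{GM}. We apply it to the lengths of intervals instead of the differences of a function. It shows that two maximizing intervals at points where $\Mu_\beta f$ decreases are nested or disjoint. Along a nested family, $\Mu_\beta f$ cannot do better than it does for a single indicator. Disjoint intervals with the same average are counted by the components of a superlevel set of $f$. Separation properties of maximizing balls were combined with superlevel sets, up to constants, by Weigt \cite{We}, and a no-overcounting property of maximizing intervals is central to \cite{LMP} when $\beta=0$. Estimating the derivative by moving a maximizing interval is a standard device, see \cite{KS,Lu,LM,BM}.

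\subsection{Optimal bounds for the centered operator}
Let ${\bf C}_{\R,\beta}$ be defined like $\widetilde{\bf C}_{\R,\beta}$, with $M_\beta$ in place of $\Mu_\beta$. Centered maximizing intervals need not be nested or disjoint, so a different argument is required.

\begin{theorem}[Centered operator]\label{theo centered}
The following hold.
\begin{itemize}
\item[(i)] For $\frac12<\beta<1$ we have
$$(1-\beta)^{2-\beta}\le{\bf C}_{\R,\beta}\le\frac{(1-\beta)^{2-\beta}}{2\beta-1}.$$
\item[(ii)] There is an absolute constant $\beta_0<1$ such that, for $\beta_0\le\beta<1$,
$${\bf C}_{\R,\beta}=(1-\beta)^{2-\beta},$$
and the extremizers are the functions described in Theorem \ref{theo line} (iii).
\end{itemize}
\end{theorem}

As far as we know, (ii) is the first sharp variation inequality for a centered operator of Hardy--Littlewood type on $\R$ that holds for all functions of bounded variation.

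\begin{remark}
Theorem \ref{theo centered} solves the centered problem only in part. The value of $\beta_0$ given by our proof is very close to $1$, and we do not determine ${\bf C}_{\R,\beta}$ for $\beta<\beta_0$. Some restriction on $\beta$ is necessary in (ii), since $\liminf_{\beta\to0}{\bf C}_{\R,\beta}\ge\frac12+\log2>1$ (see Remark \ref{small beta}). We make no claim about the centered conjecture for $\beta=0$.
\end{remark}

\section{Proof of optimal bounds for the uncentered operator}

\subsection{Preliminaries}\label{prelim}
We need only the two-point case of Karamata's inequality, which expresses the strict concavity of $t\mapsto t^\theta$.

\begin{lemma}[Karamata's inequality]\label{karamata}
If $0\le x_2<y_1,y_2<x_1$ and $x_1+x_2=y_1+y_2$, then
$$x_1^\theta+x_2^\theta<y_1^\theta+y_2^\theta .$$
\end{lemma}

The following conventions apply to both operators, and on $\Z$ integrals stand for sums. Replacing $f$ by $|f|$ changes no maximal function and does not increase the variation, so we assume that $f\ge0$ and $f\ne0$. The limits of $f$ at $\pm\infty$ exist, and they vanish because the maximal function is not identically infinite. On $\R$ we work with the representative that satisfies
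$$f(x)=\min\{f(x-),f(x+)\}.$$
It is lower semicontinuous, and its pointwise variation equals $\var f$. We put
$$H:=\sup f,\qquad V:=\tfrac12\var f,$$
and for $t>0$ we let $N(t)$ be the number of connected components of the bounded set $\{f>t\}$. By the coarea formula,
\begin{equation}\label{coarea}
V=\int_0^HN(t)\,dt\qquad\text{and}\qquad \var(f^q)=2\int_0^Hqt^{q-1}N(t)\,dt .
\end{equation}

\begin{lemma}\label{power}
We have $\var(f^q)\le2^{1-q}(\var f)^q$. If equality holds, then every set $\{f>t\}$ with $0\le t<H$ is an interval.
\end{lemma}

\begin{proof}
Since $N\ge1$ on $(0,H)$, the convexity of $t\mapsto t^q$ gives
$$\int_0^Hqt^{q-1}N(t)\,dt\le H^q+qH^{q-1}(V-H)\le V^q .$$
Equality forces $V=H$, that is, $N=1$ almost everywhere on $(0,H)$. Every superlevel set is then an increasing union of intervals.
\end{proof}

Let $g$ be the maximal function under consideration. An interval is \emph{admissible} at $x$ if it appears in the supremum that defines $g(x)$, and \emph{optimal} at $x$ if it also attains that supremum. For an optimal interval $I$ we write
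$$L:=|I|,\qquad S:=\int_If,\qquad u:=\frac SL .$$
Then
\begin{equation}\label{identities}
g(x)=SL^{-\theta}=uL^\beta,\qquad u=\frac{g(x)^q}{S^{q-1}},\qquad L\ge\Big(\frac{g(x)}H\Big)^{1/\beta}.
\end{equation}

\begin{lemma}\label{existence}
The function $g$ is finite and positive, and on $\R$ it is locally Lipschitz. If $g(x)>\inf g$, there is an optimal interval at $x$.
\end{lemma}

\begin{proof}
An interval $I$ admissible at $x$ is contained in an interval admissible at $x'$ of length at most $|I|+2|x-x'|$. Moreover, $|I|^{-\theta}\int_If\le H|I|^\beta$. Hence $g$ is finite everywhere, and it is bounded below by a positive constant on each compact set. On such a set only intervals longer than some $L_0>0$ matter, so
$$g(x')\ge g(x)\big(1+2|x-x'|/L_0\big)^{-\theta}.$$
This gives the local Lipschitz property. By the same comparison, the upper limit of $|I|^{-\theta}\int_If$ as $|I|\to\infty$, over intervals admissible at $x$, does not depend on $x$. It is therefore at most $\inf g$. If $g(x)>\inf g$, the lengths in a maximizing sequence stay away from $0$ and $\infty$, and the last assertion follows by compactness.
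\end{proof}

In the rest of this section $g=\Mu_\beta f$. The next lemma is the key step, and it holds on both $\R$ and $\Z$.

\begin{lemma}\label{nested}
Let $x_1<x_2$, and suppose that $I_1=[a_1,x_1]$ and $I_2=[a_2,x_2]$ are optimal at $x_1$ and $x_2$ respectively. If $I_1\cap I_2\ne\emptyset$, then $I_1\subset I_2$ and $g(x_1)\ge g(x_2)$.
\end{lemma}

\begin{proof}
Since the intervals meet, $x_1\in I_2$, and so $g(x_1)\ge g(x_2)>0$. Suppose that $a_1<a_2$. The interval $J:=I_1\cup I_2$ contains $x_2$, and $J':=I_1\cap I_2$ contains $x_1$. Hence
$$g(x_1)|I_1|^\theta+g(x_2)|I_2|^\theta=\int_{J'}f+\int_Jf\le g(x_1)|J'|^\theta+g(x_2)|J|^\theta .$$
It follows that
$$|I_1|^\theta-|J'|^\theta\le\frac{g(x_2)}{g(x_1)}\big(|J|^\theta-|I_2|^\theta\big)\le|J|^\theta-|I_2|^\theta .$$
But $|J'|<|I_1|,|I_2|<|J|$ and $|J|+|J'|=|I_1|+|I_2|$, so this contradicts Lemma \ref{karamata}.
\end{proof}

\subsection{Optimal bounds on $\R$: Proof of Theorem \ref{theo line}}

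\begin{proof}[Proof of Theorem \ref{theo line} (i)]
Let $D$ be the Borel set of points where $g'$ exists and is negative. For each $x\in D$, Lemma \ref{existence} lets us choose an optimal interval $I_x$, with data $L(x)$, $S(x)$ and $u(x)$. The right endpoint of $I_x$ is $x$, since otherwise $g(x+h)\ge g(x)$ for small $h>0$.

\smallskip
\emph{Step 1: A pointwise bound.} Extending $I_x$ to the right gives $g(x+h)\ge(L+h)^{-\theta}\big(S+\int_x^{x+h}f\big)$. Letting $h\to0^+$ we get
\begin{equation}\label{slope}
0<|g'(x)|\le L^{-\theta}\big(\theta u-f(x+)\big).
\end{equation}
Since $\theta(q-1)=\beta$ and $L^{-\beta}=u/g$, this implies
\begin{equation}\label{pointwise}
|g'|^q\le\theta^{q-1}u^q\,\frac{|g'|}{g}\qquad\text{on }D,
\end{equation}
with strict inequality wherever $f(x+)>0$.

\smallskip
\emph{Step 2: Nested intervals.} Let $x_1<x_2$ be points of $D$ whose intervals meet. By Lemma \ref{nested} we have $S(x_1)\le S(x_2)$, $L(x_1)<L(x_2)$ and $g(x_1)\ge g(x_2)$. By \eqref{identities},
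\begin{equation}\label{monotone}
u(x_1)>u(x_2)\qquad\text{and}\qquad\frac{u(x_1)}{u(x_2)}\ge\Big(\frac{g(x_1)}{g(x_2)}\Big)^q .
\end{equation}
Also by \eqref{identities}, $L$ is locally bounded below. So we can partition $\R$ into countably many intervals $Q_j$, short enough for \eqref{monotone} to hold for all $x_1<x_2$ in $D\cap Q_j$. Extend $u^q$ from $D\cap Q_j$ to a bounded nonincreasing function $w_j$ on $Q_j$. Almost every point of $D\cap Q_j$ is a density point of this set at which $w_j$ is differentiable. At such a point \eqref{monotone} gives $|w_j'|/w_j\ge q^2|g'|/g$. With \eqref{pointwise} we obtain
\begin{equation}\label{derivative}
|g'|^q\le\theta^{q+1}|w_j'|\qquad\text{almost everywhere on }D\cap Q_j,
\end{equation}
with strict inequality at almost every such point where $f(x+)>0$.

\smallskip
\emph{Step 3: Disjoint intervals.} We claim that, for all but countably many $t>0$,
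\begin{equation}\label{count}
\#\{x\in D\,;\,u(x)=t\}\le N(t).
\end{equation}
Discard the countably many $t$ for which $\{f=t\}$ has positive measure. If $u(x)=t$, then $I_x$ meets a component of $\{f>t\}$. This component lies to the left of $x$, because $f(x)\le f(x+)<t$ by \eqref{slope}. By \eqref{monotone}, different points with $u(x)=t$ have disjoint intervals. Hence they give different components, and \eqref{count} follows.

\smallskip
\emph{Step 4: Conclusion.} Let $E\subset D$ be a Borel set. Since $w_j$ is monotone, $\int_{E\cap Q_j}|w_j'|$ is at most the measure of the image $w_j(E\cap Q_j)$. Summing over $j$ and using \eqref{count},
\begin{equation}\label{half}
\int_E|g'|^q\le\theta^{q+1}\sum_j\int_{E\cap Q_j}|w_j'|\le\theta^{q+1}\int_0^{\sup_Eu}qt^{q-1}N(t)\,dt .
\end{equation}
Taking $E=D$ and using \eqref{coarea}, we get $\int_D|g'|^q\le\frac12\theta^{q+1}\var(f^q)$. Applied to $f(-\,\cdot\,)$, this gives the same bound on the set where $g'>0$. Adding the two bounds proves \eqref{strong}.
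\end{proof}

\begin{proof}[Proof of Theorem \ref{theo line} (ii)]
By \eqref{strong} and Lemma \ref{power},
$$\var_qg\le\theta^{1+\theta}2^{\theta-1}\var f=2^{-\beta}(1-\beta)^{2-\beta}\var f .$$
For $f=\chi_{[0,1]}$ we have $g(x)=(1+d)^{-\theta}$, where $d$ is the distance from $x$ to $[0,1]$. Thus
$$(\var_qg)^q=2\theta^q\int_0^\infty(1+s)^{-q-1}\,ds=2\theta^{q+1},$$
and since $\var f=2$, equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo line} (iii)]
By the last computation and scaling, the functions $c\chi_I$ are extremizers. Conversely, let $f\ge0$ be an extremizer. Then equality holds in Lemma \ref{power}, so the superlevel sets of $f$ are intervals. Write $\{f>0\}=(\alpha,\gamma)$. Equality also holds in \eqref{half} for $E=D$, with $\sup_Du=H$. In particular $D$ has positive measure, and by \eqref{derivative} we have $f(x+)=0$ for almost every $x\in D$. Such a point satisfies $x\ge\gamma$, because $I_x$ meets $(\alpha,\gamma)$. Hence $\gamma$ is finite, and by symmetry so is $\alpha$.

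The set $E=D\cap[\gamma,\infty)$ has full measure in $D$, so \eqref{half} forces $\sup_Eu=H$. Choose $x_k\in E$ with $u(x_k)\to H$. The intervals $I_{x_k}$ meet $(\alpha,\gamma)$, and their lengths are at most $\|f\|_1/u(x_k)$. So they stay in a compact set, and by \eqref{identities} their lengths are bounded below. A subsequence converges to an interval $[a,b]$ with $a<b$ and $b\ge\gamma$, on which $f$ has average $H$. Therefore $b=\gamma$ and $f(\gamma-)=H$. By symmetry $f(\alpha+)=H$. Since the superlevel sets are intervals, $f=H\chi_{(\alpha,\gamma)}$.

Finally, if $f$ is a real-valued extremizer, then $|f|$ is one too, and $\var f=\var|f|$. So $|f|=H\chi_I$ almost everywhere, and $f$ does not change sign.
\end{proof}

\subsection{Optimal bounds on $\Z$: Proof of Theorem \ref{theo integers}}

\begin{proof}[Proof of Theorem \ref{theo integers}]
Let $D:=\{n\in\Z\,;\,g(n)>g(n+1)\}$. For $n\in D$ choose an optimal interval $I_n$, with data $L_n$, $S_n$ and $u_n$. It cannot contain $n+1$, so its right endpoint is $n$. Define $L_n^*$ and $u_n^*$ by
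$$g(n+1)=S_n(L_n^*)^{-\theta},\qquad u_n^*:=\frac{S_n}{L_n^*}=\frac{g(n+1)^q}{S_n^{q-1}} .$$
Testing $g(n+1)$ with $I_n\cup\{n+1\}$, we see that $L_n<L_n^*\le L_n+1$. In particular $u_n^*<u_n$.

\smallskip
\emph{Step 1: The contribution of one edge.} By H\"older's inequality, which is strict here, and by $L_n^*-L_n\le1$,
\begin{equation}\label{edge}
(g(n)-g(n+1))^q=\Big(\theta S_n\int_{L_n}^{L_n^*}\frac{ds}{s^{1+\theta}}\Big)^q<\theta^qS_n^q\int_{L_n}^{L_n^*}\frac{ds}{s^{q+1}}=\theta^{q+1}\int_{u_n^*}^{u_n}qt^{q-1}\,dt .
\end{equation}

\emph{Step 2: Each $t>0$ lies in at most $N(t)$ of the intervals $(u_n^*,u_n)$.} Suppose that $n<m$ belong to $D$ and that $I_n$ meets $I_m$. By Lemma \ref{nested}, $I_n\subset I_m$. Hence $S_m\ge S_n$, and $g(m)\le g(n+1)$ because $n+1\in I_m$. By \eqref{identities} we get $u_m\le u_n^*$. Thus the intervals $I_n$ for which $u_n^*<t<u_n$ are pairwise disjoint.

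Testing again with $I_n\cup\{n+1\}$, we find
$$u_n^*\ge\frac{(S_n+f(n+1))^q}{(L_n+1)S_n^{q-1}}\ge\frac{L_nu_n+f(n+1)}{L_n+1}.$$
Since $u_n^*<u_n$, this forces $f(n+1)\le u_n^*$. So if $u_n^*<t<u_n$, then $f>t$ somewhere on $I_n$ while $f(n+1)<t$. Therefore $I_n$ contains the right endpoint of a component of $\{f>t\}$. This proves the claim.

\smallskip
\emph{Step 3: Conclusion.} By \eqref{edge}, Step 2 and \eqref{coarea},
$$\sum_{n\in D}(g(n)-g(n+1))^q<\tfrac12\theta^{q+1}\var(f^q).$$
The same bound holds for the edges on which $g$ increases. This gives \eqref{strong} with strict inequality, and Lemma \ref{power} yields $\var_qg<2^{-\beta}(1-\beta)^{2-\beta}\var f$.

For $f=\chi_{\{1,\dots,m\}}$ we have $g=m(m+d)^{-\theta}$, where $d$ is the distance to the support. Hence
$$(\var_qg)^q=2m^q\sum_{k\ge m}\big(k^{-\theta}-(k+1)^{-\theta}\big)^q\ge2m^q\theta^q\sum_{k\ge m}(k+1)^{-q-1}\ge2\theta^{q+1}\Big(\frac m{m+1}\Big)^q .$$
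Letting $m\to\infty$ shows that the constant cannot be lowered.
\end{proof}

\section{Proof of optimal bounds for the centered operator}

In this section $g=M_\beta f$ on $\R$, and we keep the conventions of Section \ref{prelim}. Let $X$ be the set of points where $g'$ exists and is not zero. For $x\in X$ let $I_x=[a,b]$ be the shortest optimal interval, with data $L$, $S$ and $u$. The function $L$ is lower semicontinuous, so all of these are measurable. We define
$$v(x):=\frac{|g'(x)|\,L(x)^\theta}{2\theta},\qquad\text{so that}\qquad(\var_qg)^q=(2\theta)^q\mathcal A,\quad\text{where }\mathcal A:=\int_X\frac{v^q}{L}\,dx .$$
The inequality $\var_qg\le(1-\beta)^{2-\beta}\var f$ is then equivalent to
\begin{equation}\label{goal}
\mathcal A\le\theta V^q .
\end{equation}
Throughout this section we write $y=y(x):=|2x-1|$.

\subsection{Two-sided bounds for $\beta>1/2$: Proof of Theorem \ref{theo centered} (i)}

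\begin{lemma}\label{first order}
Let $x\in X$. Then $f(a)\le2\theta u$ and $f(b)\le2\theta u$. Moreover:
\begin{itemize}
\item[(i)] if $g'(x)<0$, then $v\le u-qf(b+)$ and $v\le\frac q2f(a+)$;
\item[(ii)] if $g'(x)>0$, then $v\le u-qf(a-)$ and $v\le\frac q2f(b-)$.
\end{itemize}
In particular $v\le u$.
\end{lemma}

\begin{proof}
Comparing $I_x$ with $[a-h,b+h]$ and letting $h\to0^+$ gives $f(a-)+f(b+)\le2\theta u$. This implies the first assertion. Testing $g(x+h)$ with $[a,b+2h]$ and with $[a+2h,b]$ gives, respectively,
$$g'(x)\ge2L^{-\theta}\big(f(b+)-\theta u\big)\qquad\text{and}\qquad g'(x)\ge2L^{-\theta}\big(\theta u-f(a+)\big).$$
If $g'(x)<0$, these say that $v\le u-qf(b+)$ and $v\le qf(a+)-u$. Adding them gives $2v\le qf(a+)$, which proves (i). Assertion (ii) follows by reflection.
\end{proof}

\begin{lemma}\label{minkowski}
If $\theta<\frac12$ and $p\ge1$, then
$$\int_X\frac{u^p}{L}\,dx\le\frac1p\Big(\frac V{1-2\theta}\Big)^p .$$
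\end{lemma}

\begin{proof}
Let $\mathcal U_t$ be the family of components of $\{f>t\}$, and let $c_U$ be the center of $U\in\mathcal U_t$. If $t\ge2\theta u$, the endpoints of $I_x$ lie outside $\{f>t\}$ by Lemma \ref{first order}. So every $U\in\mathcal U_t$ that meets $I_x$ is contained in it, and then $L\ge|U|+2|x-c_U|$. The levels $t<2\theta u$ contribute at most $2\theta u$ to the average $u$. Therefore
$$(1-2\theta)\,uL^{-1/p}\le\int_0^H\sum_{U\in\mathcal U_t}\frac{|U|}{(|U|+2|x-c_U|)^{1+1/p}}\,dt .$$
Each summand has norm $p^{-1/p}$ in $L^p(dx)$. The lemma follows from Minkowski's inequality and \eqref{coarea}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo centered} (i)]
The upper bound follows from $v\le u$ and Lemma \ref{minkowski} with $p=q$, since $1-2\theta=2\beta-1$.

For the lower bound take $f=\chi_{[0,1]}$. For $|1-y|\le L\le1+y$, the interval of length $L$ centered at $x$ gives the value $\frac12(L+1-y)L^{-\theta}$, which has no interior maximum as a function of $L$. Hence, for every $0<\beta<1$,
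\begin{equation}\label{indicator}
M_\beta\chi_{[0,1]}(x)=\max\big\{(1-y)_+^\beta,\ (1+y)^{-\theta}\big\}.
\end{equation}
If $\beta\ge\theta$, the second term is the larger one. Then
$$(\var_qg)^q=(2\theta)^q\int_0^\infty(1+y)^{-q-1}\,dy=(2\theta)^q\theta,$$
and equality holds in \eqref{goal}.
\end{proof}

\begin{remark}\label{small beta}
If $\beta<\frac12$, the first term in \eqref{indicator} is the larger one exactly when $0<y<y_0$, where $y_0\in(0,1)$ solves $(1-y_0)^\beta=(1+y_0)^{-\theta}$. In that case
$$(\var_qM_\beta\chi_{[0,1]})^q=(2\beta)^q\,\frac\theta\beta\log(1+y_0)+(2\theta)^q\theta\,(1+y_0)^{-q}.$$
As $\beta\to0$ we have $y_0\to1$, and the right-hand side tends to $2\log2+1$.
\end{remark}

\subsection{The optimal bound for $\beta$ close to $1$: Proof of Theorem \ref{theo centered} (ii)}
The loss in Lemma \ref{minkowski} comes from the levels of $f$ below $2\theta H$. We isolate a core interval above that level. We then show that any mass outside the core costs more than it gains, by a factor of order $q$.

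\begin{proof}[Proof of Theorem \ref{theo centered} (ii)]
By part (i), it is enough to prove \eqref{goal} for small $\theta$ and to identify the cases of equality. Below, $C$, $C_1$ and $c$ denote positive absolute constants, and $\theta$ is smaller than a suitable absolute constant. We normalize $H=1$ and write $V=1+\eps$ with $\eps\ge0$. Then $v\le u\le1$.

\smallskip
\emph{Step 1: Reduction to $\eps<4\theta$.} By Lemma \ref{minkowski} with $p=q/2$,
$$\mathcal A\le\int_X\frac{u^{q/2}}L\,dx\le2\theta(1-2\theta)^{-q/2}V^{q/2}.$$
As $\theta\to0$ we have $2(1-2\theta)^{-q/2}\to2e$ and $(1+4\theta)^{q/2}\to e^2>2e$. So if $\eps\ge4\theta$, then \eqref{goal} holds strictly. From now on $\eps<4\theta$, and Lemma \ref{minkowski} gives
\begin{equation}\label{crude}
\int_X\frac{u^{q/2}}L\,dx\le C\theta\qquad\text{and}\qquad\int_X\frac uL\,dx\le C .
\end{equation}

\emph{Step 2: The core.} Since $f$ has finite variation, only finitely many components of $\{f>2\theta\}$ contain a point where $f>\frac12$. So the supremum of $f$ on one of them is $1$. The problem is invariant under translations and dilations, so we may assume that this component is $(0,1)$. For $s\ge0$ put
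$$\rho_+(s):=\inf_{[1,1+s]}f\qquad\text{and}\qquad\rho_-(s):=\inf_{[-s,0]}f .$$
These functions are nonincreasing and at most $2\theta$. Follow $f$ from $-\infty$ through the core, through a near-minimum on $[1,1+s]$, and through $1+s$ to $+\infty$. This gives $\var f\ge2+2(f(1+s)-\rho_+(s))$, and the same argument applies on the left. Thus
\begin{equation}\label{tails}
\rho_+(s)\le f(1+s)\le\rho_+(s)+\eps\qquad\text{and}\qquad\rho_-(s)\le f(-s)\le\rho_-(s)+\eps .
\end{equation}
We measure the mass outside the core by
$$T:=\int_0^\theta(\rho_++\rho_-)\le4\theta^2,\qquad\delta:=\eps+qT\le8\theta .$$

By Lemma \ref{first order}, no endpoint of an interval $I_x$ lies in $(0,1)$. Let $X_0$ be the set of $x\in X$ with $[0,1]\subset I_x$. If $x\in X\setminus X_0$, then $I_x$ lies on one side of the core. By \eqref{tails}, $f\le\max\{f(a),f(b)\}+\eps\le2\theta u+\eps$ on $I_x$, and so $u\le2\eps$. By \eqref{crude},
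\begin{equation}\label{outside}
\int_{X\setminus X_0}\frac{v^q}L\,dx\le(2\eps)^{q-1}\int_X\frac uL\,dx\le C\theta\eps .
\end{equation}

\emph{Step 3: What the mass outside the core can gain.} Let $x\in X_0$, so that $L\ge1+y$. By monotonicity, $\int_0^s(\rho_++\rho_-)\le(\theta+s)qT$ for all $s\ge0$. Together with \eqref{tails} this gives $S\le1+\delta(\theta+L-1)$, and hence
\begin{equation}\label{ubound}
u\le\frac1L+\delta\Big(\theta+1-\frac1L\Big).
\end{equation}
Writing $1-\frac1L=(1-u)+(u-\frac1L)$ and using $\delta\le\frac12$, we deduce that $u-\frac1L\le2\delta(\theta+1-u)$. Since $u^{q/2-1}(1-u)\le2\theta$ for $0\le u\le1$, convexity yields
$$u^q-L^{-q}\le qu^{q-1}\Big(u-\frac1L\Big)\le2q\delta\,u^{q-1}(\theta+1-u)\le6\delta u^{q/2}.$$
Therefore, with $R:=6\delta u^{q/2}/L$,
\begin{equation}\label{profile}
\frac{v^q}L\le\frac{u^q}L\le L^{-q-1}+R\le(1+y)^{-q-1}+R\qquad\text{on }X_0 .
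\end{equation}
Define the nonnegative function
$$\Gamma(x):=\begin{cases}(1+y)^{-q-1}+R-v^q/L,&x\in X_0,\\ (1+y)^{-q-1},&x\in\R\setminus X_0 .\end{cases}$$
We have $\int_\R(1+y)^{-q-1}dx=\theta$. By \eqref{crude}, $\int_{X_0}R\le C\theta\delta=C(\theta\eps+T)$. With \eqref{outside} we obtain
$$\mathcal A\le\theta+C_1(\theta\eps+T)-\int_\R\Gamma .$$
Since $\theta V^q\ge\theta+\eps$, it follows that, for small $\theta$,
\begin{equation}\label{deficit}
\theta V^q-\mathcal A\ge\frac\eps2-C_1T+\int_\R\Gamma .
\end{equation}
If $\eps>8C_1\theta^2$, the right-hand side is positive, because $T\le4\theta^2$. So, with the absolute constant $K:=\max\{16C_1,12\}$, we may assume that $\eps\le K\theta^2/2$.

\smallskip
\emph{Step 4: What it costs.} We claim that
\begin{equation}\label{cost}
\int_\R\Gamma\ge c\,qT .
\end{equation}
Let $\tau:=2\theta-K\theta^2>0$. Let $\ell$ be the supremum of the $s\ge0$ with $\max\{\rho_+(s),\rho_-(s)\}>\tau$, and put $\ell=0$ if there are none. By \eqref{tails},
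\begin{equation}\label{low}
f\le2\theta-\tfrac12K\theta^2\qquad\text{outside }[-\ell,1+\ell].
\end{equation}
We distinguish two cases.

\smallskip
\emph{Case 1: $\ell\ge qT/16$.} We may assume that $T>0$ and, by symmetry, that $f>\tau$ on $[1,1+\ell)$. Consider the points $x<\frac12$ with $K\theta\le y\le(K+1)\theta$, which form a set of measure $\theta/2$. Suppose that such a point belongs to $X_0$. Then $L\ge1+K\theta$, and \eqref{ubound} gives
$$u\le\frac1{1+K\theta}+8(K+1)\theta^2\le1-\frac{K\theta}2 .$$
By Lemma \ref{first order}, $f(b)\le2\theta u\le\tau$. Hence $b\ge1+\ell$, and $L=2(b-x)\ge1+y+2\ell$. By \eqref{profile},
$$\Gamma(x)\ge(1+y)^{-q-1}-(1+y+2\ell)^{-q-1}\ge c\,q\min\{\ell,\theta\}.$$
The same bound is clear if $x\notin X_0$. Integrating, $\int\Gamma\ge c\min\{\ell,\theta\}$. Since $qT\le4\theta$, this proves \eqref{cost}.

\smallskip
\emph{Case 2: $\ell<qT/16$.} In particular $\ell<\theta/4$. Consider the points $x>\frac12$ with $\ell<y<\theta$, at which $(1+y)^{-q-1}\ge e^{-2}$. We show that
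\begin{equation}\label{local cost}
\Gamma(x)\ge c\,q\rho_+(y+\ell).
\end{equation}
Since $q\rho_+\le2$, this is clear if $x\notin X_0$. Let $x\in X_0$. Then $b\ge2x=1+y>1+\ell$.

Suppose first that $g'(x)>0$, or that $g'(x)<0$ and $a<-\ell$. By Lemma \ref{first order} and \eqref{low} we have $v\le1-K\theta/4$. Thus $v^q/L\le e^{-K/4}\le e^{-3}$, and $\Gamma(x)\ge e^{-2}-e^{-3}$.

It remains to consider $g'(x)<0$ and $a\ge-\ell$. Now $b=2x-a\le1+y+\ell$, so $f(b+)\ge f(b)\ge\rho$, where $\rho:=\rho_+(y+\ell)$. By Lemma \ref{first order}, $0<v\le u-q\rho$. As $u\le1$, this gives $v^q\le u^q(1-q\rho)$. By \eqref{profile},
$$\frac{v^q}L\le(1-q\rho)\big((1+y)^{-q-1}+R\big)\le(1+y)^{-q-1}+R-e^{-2}q\rho .$$
This proves \eqref{local cost}. The same estimate holds for $x<\frac12$, with $\rho_-$ in place of $\rho_+$. Integrating both,
$$\int_\R\Gamma\ge c\,q\int_{2\ell}^\theta(\rho_++\rho_-)\ge c\,q\,(T-8\theta\ell)\ge\frac c2\,qT .$$
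So \eqref{cost} holds in this case as well.

\smallskip
\emph{Step 5: Conclusion.} If $\theta$ is so small that $cq\ge2C_1$, then \eqref{deficit} and \eqref{cost} give
$$\theta V^q-\mathcal A\ge\frac\eps2+C_1T\ge0,$$
which proves \eqref{goal}. Suppose that equality holds. Then $\eps=T=0$, so $f$ vanishes outside $[0,1]$ by \eqref{tails}. Also $R=0$, and $\Gamma=0$ almost everywhere by \eqref{deficit}. Thus almost every $x$ lies in $X_0$ and satisfies
$$(1+y)^{-q-1}=\frac{v^q}L\le\frac{S^q}{L^{q+1}}\le\Big(\int_0^1f\Big)^q(1+y)^{-q-1}.$$
Since $f\le1$, we conclude that $f=\chi_{(0,1)}$ almost everywhere. Conversely, indicators of intervals give equality, by the proof of part (i). Real-valued extremizers are treated as in the proof of Theorem \ref{theo line} (iii).
\end{proof}

\end{document}
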